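\documentclass[10pt,english,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Se}{\Sigma_\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[$k$-ended solutions to the Allen-Cahn equation]{A short construction of $k$-ended $O(m)\times O(n)$ invariant solutions to the Allen-Cahn equation with infinite Morse index}
\author{Claude}
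\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agudelo and Rizzi proved that, for $m,n,k\ge2$ and $m+n\ge8$, the Allen-Cahn equation in $\R^m\times\R^n$ has $O(m)\times O(n)$-invariant solutions with $k$ nodal components, energy growth of codimension one and infinite Morse index. We give a short self-contained proof, which does not need the condition $m+n\ge8$. The Jacobi-Toda system is treated as an initial value problem, controlled by one energy inequality and never linearised. The index is detected by the function $|\nabla u|+(1-u^2)/\sqrt2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about bounded solutions of the Allen-Cahn equation
\begin{equation}\label{AC}
\Delta u+u-u^3=0\quad\text{in }\R^{N+1}.
\end{equation}
The equation models the coexistence of the phases $u=\pm1$, and its basic transition profile is $v(t):=\tanh(t/\sqrt2)$. Many solutions have been found by placing this profile along a dilated minimal hypersurface and correcting the result. Examples are the solutions of Pacard and Ritor\'e \cite{PR} on compact manifolds and the counterexample to De Giorgi's conjecture of del Pino, Kowalczyk and Wei \cite{DKW2}. When several transitions gather near one hypersurface, their positions obey a Jacobi-Toda system (see \cite{DKW1,DKWY,ADW}).

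Write $\R^{N+1}=\R^m\times\R^n$ with $m,n\ge2$, and let \emph{invariant} mean $O(m)\times O(n)$-invariant. The Lawson cone is
$$C_{m,n}:=\{(x,y)\in\R^m\times\R^n:\ (n-1)|x|^2=(m-1)|y|^2\}.$$
In dimension $m+n\ge8$, Pacard and Wei \cite{PW} found stable solutions with one interface asymptotic to a minimising cone of this type. Agudelo, Kowalczyk and Rizzi \cite{AKR} obtained solutions with two interfaces when $m,n\ge3$. Agudelo and Rizzi \cite{AR} then treated $m,n\ge2$ and any number $k\ge2$ of interfaces, and proved that the Morse index is infinite (see also the survey \cite{AR2}). The Morse index of $u$ is the supremum of the dimensions of the subspaces of $C_c^\infty(\R^{N+1})$ on which
$$\cQ(\varphi):=\int_{\R^{N+1}}|\nabla\varphi|^2+(3u^2-1)\varphi^2$$
is negative definite.

Our purpose is to give a simpler proof of the main theorem of \cite{AR}, in the following form. Here $\Sigma$ is the hypersurface of Theorem \ref{th-Sigma} below, $\Se:=\eps^{-1}\Sigma$, and $\rho(p):=|p|$ for $p\in\Se$.

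\begin{theorem}\label{main}
Let $m,n,k\ge2$ and $N+1=m+n$. There are $\eps_0,C>0$ such that, for every $\eps\in(0,\eps_0)$, equation \eqref{AC} has a solution $u_\eps$ with $|u_\eps|\le1$ and the following properties.
\begin{itemize}
\item[i.] $u_\eps$ is smooth and invariant.
\item[ii.] $\{u_\eps=0\}$ has exactly $k$ connected components. They are the normal graphs over $\Se$ of smooth functions $\hat h_1<\dots<\hat h_k$ with
$$|\hat h_j|\le C\log\rho,\qquad \hat h_{j+1}-\hat h_j\ge\sqrt2(\log\rho-\log\log\rho)-C.$$
\item[iii.] For every $R>0$,
\begin{equation}\label{energy}
\int_{B_R}\Big(\frac12|\nabla u_\eps|^2+\frac14(1-u_\eps^2)^2\Big)\le CR^N.
\end{equation}
\item[iv.] The Morse index of $u_\eps$ is infinite, even among invariant test functions.
\end{itemize}
\end{theorem}

\begin{remark}
For $m+n\ge8$ this contains Theorem 1.1 of \cite{AR}. Changing the sign of $u_\eps$ and exchanging $m$ and $n$ gives the four families described there. We are not aware of an earlier treatment of the range $m+n\le7$, where $\Sigma$ itself has infinite index \cite{AR3}. The construction of \cite{AR} also yields finer asymptotics for the interfaces, in terms of the Lambert function. These are not part of that theorem and are not proved here.
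\end{remark}

The interfaces are modelled on the following hypersurface. It is well known (see \cite{BDG,ABPRS,Ma}, and \cite{AR}, where it is called $\Sigma^+_{m,n}$). We include a proof because it is short and gives all the estimates we need.

\begin{theorem}\label{th-Sigma}
Let $m,n\ge2$. There is a smooth, properly embedded, invariant minimal hypersurface $\Sigma\subset\R^{N+1}$, diffeomorphic to $\R^m\times S^{n-1}$, which lies at distance $1$ from the origin and is asymptotic to $C_{m,n}$.
\end{theorem}

The next result locates the interfaces. Let $A$ be the second fundamental form of $\Se$, and put $c_\star:=\int_\R (v')^2$ and $a_\star:=16/c_\star$. For $h=(h_1,\dots,h_k):\Se\to\R^k$ set
$$e_0=e_k:=0,\qquad e_j:=e^{-\sqrt2(h_{j+1}-h_j)}\quad(1\le j<k),$$
$$\cJ_j(h):=\Delta_{\Se}h_j+|A|^2h_j-a_\star(e_{j-1}-e_j)\quad(1\le j\le k).$$

\begin{theorem}\label{th-JT}
There is $C_0=C_0(m,n,k)$ with the following property. Let $0<\eps<1/3$ and let $f:\Se\to\R^k$ be measurable and invariant, with $|f_j|\le\rho^{-2}$. Then the problem
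\begin{equation}\label{JT}
\cJ_j(h)=f_j\ \text{ in }\Se,\qquad h_j=\sqrt2\,j|\log\eps|\ \text{ on }\{\rho=\eps^{-1}\},\qquad1\le j\le k,
\end{equation}
has exactly one invariant weak solution $h\in C^1$, and
\begin{equation}\label{hbounds}
|h_j|+\rho|\nabla h_j|\le C_0\log\rho,\qquad|\Delta_{\Se}h_j|\le C_0\frac{\log^2\rho}{\rho^2},\qquad e_j\le C_0\frac{\log^2\rho}{\rho^2}.
\end{equation}
\end{theorem}

The proof in \cite{AR} is perturbative at every stage. It analyses the Jacobi fields of $\Sigma$, builds a high order approximate solution of the Jacobi-Toda system, and diagonalises and inverts the linearised system. It then improves the approximate solution of \eqref{AC} and solves a gluing system by successive contractions, relying on \cite{AKR} for several steps. Three observations let us avoid these steps.

First, in logarithmic time \eqref{JT} is a damped Toda chain in a harmonic well, and its energy gives \eqref{hbounds} for \emph{every} forcing of size $\rho^{-2}$. Second, the crudest ansatz, a product of $k$ heteroclinics, produces a forcing of size about $\rho^{-5/2}$. Thus size estimates alone set up a single application of Schauder's theorem, and no Lipschitz estimate is needed. Third, both $|\nabla u|$ and $(1-u^2)/\sqrt2$ are subsolutions of the linearised equation. They nearly agree on the interfaces but not between them, and this makes their sum a negative direction.

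Several ingredients are borrowed. Projecting on $v'$ to get the Jacobi-Toda system, and the blow-up proof of the linear estimate, come from \cite{PR,DKW1,DKW2,DKWY}. The use of Schauder's theorem in gluing problems goes back at least to Kapouleas \cite{K}. Testing stability with $|\nabla u|$ is due to Sternberg and Zumbrun \cite{SZ}, and the principle that stability bounds the interaction of layers to Wang and Wei \cite{WW} (see also \cite{CM}). The test function $1-u^2$ is used by Long and Zou \cite{LZ}, who also bound the interaction by the defect in Modica's inequality. The difference of the two subsolutions is studied by Liu, Luo, Wang, Wei, Wei and Wu \cite{LLWWWW}, whose multiplicity one theorem gives another route to iv.\ when $m+n\le10$.

Apart from textbook results, the only theorem we quote is Modica's inequality \cite{Mo}: \emph{every bounded solution of \eqref{AC} satisfies}
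\begin{equation}\label{Modica}
|\nabla u|^2\le\tfrac12(1-u^2)^2.
\end{equation}

Theorems \ref{th-Sigma} and \ref{th-JT} are proved in Sections \ref{sec-Sigma} and \ref{sec-JT}. Section \ref{sec-constr} contains the construction of $u_\eps$ and the proof of i.--iii., and Section \ref{sec-Morse} the proof of iv. Unless stated otherwise, $c,C>0$ depend only on $m,n,k$.

\section{The surface $\Sigma$: construction and Jacobi operator}\label{sec-Sigma}

\subsection{Proof of Theorem \ref{th-Sigma}}
An invariant hypersurface is generated by a curve $(|x|,|y|)=(a(s),b(s))$ with $(a',b')=(\cos\theta,\sin\theta)$. For the normal $\nu:=(-\sin\theta\,x/|x|,\cos\theta\,y/|y|)$, its principal curvatures $\kappa_1,\dots,\kappa_N$ are
\begin{equation}\label{curv}
\kappa_1=\theta',\qquad\frac{\sin\theta}{a}\ \ (m-1\text{ times}),\qquad-\frac{\cos\theta}{b}\ \ (n-1\text{ times}).
\end{equation}
We start the curve at $(a,b,\theta)=(0,1,0)$. For a graph $|y|={\tt b}(|x|)$ with ${\tt b}(0)=1$, minimality reads
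$$\frac{{\tt b}'(a)}{\sqrt{1+{\tt b}'(a)^2}}=\frac{n-1}{a^{m-1}}\int_0^a\frac{t^{m-1}\,dt}{{\tt b}\sqrt{1+({\tt b}')^2}}.$$
On a short interval this is solved by a contraction for ${\tt b}'$, and ${\tt b}(|x|)$ is smooth by elliptic regularity.

To continue the curve, write $(a,b)=\rho(\cos\omega,\sin\omega)$ and set
$$\psi:=\theta-\omega,\qquad G(\omega):=\cos^{m-1}\omega\,\sin^{n-1}\omega,\qquad\tau:=\int_0^s\frac{ds}{\rho}.$$
A dot denotes $d/d\tau$. By \eqref{curv}, minimality becomes
\begin{equation}\label{plane}
\dot\omega=\sin\psi,\qquad\dot\psi=\frac{G'(\omega)}{G(\omega)}\cos\psi-N\sin\psi,\qquad\dot\rho=\rho\cos\psi,
\end{equation}
with $(\omega,\psi)=(\frac\pi2,-\frac\pi2)$ at $\tau=0$. The function $\Phi:=G(\omega)\cos\psi$, which is a multiple of the density ratio in the monotonicity formula, satisfies
$$\Phi(0)=0,\qquad\dot\Phi=NG(\omega)\sin^2\psi.$$
So $\Phi$ becomes positive at once and never decreases. After any positive time, $(\omega,\psi)$ is therefore confined to a compact subset of $(0,\frac\pi2)\times(-\frac\pi2,\frac\pi2)$. Hence the solution is global and $\rho$ increases strictly to infinity, so the curve generates a properly embedded hypersurface $\Sigma\cong\R^m\times S^{n-1}$.

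By LaSalle's principle, $(\omega,\psi)$ converges to $(\omega_*,0)$, where $\tan^2\omega_*=\frac{n-1}{m-1}$, since no other orbit is contained in $\{\psi=0\}$. This point corresponds to $C_{m,n}$. The linearisation there has characteristic polynomial $\lambda^2+N\lambda+2(N-1)$, whose roots have real part at most $-3/2$ because $N\ge3$. Therefore
\begin{equation}\label{conv}
|\omega-\omega_*|+|\psi|=O(e^{-5\tau/4}),\qquad\log\rho=\tau+O(1).
\end{equation}
In particular $\rho|\omega-\omega_*|\to0$, so $\Sigma$ is asymptotic to the cone. \qed

\subsection{The Jacobi operator of $\Se$}
The quantities $\tau$, $\omega$, $\psi$ and $\rho\kappa_i$ are unchanged by dilations, so on $\Se$ we have $\log\rho=|\log\eps|+\tau+O(1)$. For $\tau>0$ each $\rho\kappa_i$ is a smooth function of $(\omega,\psi)$, and the $\kappa_i$ are smooth in $s$ up to $s=0$. Hence
\begin{equation}\label{kappa}
|\kappa_i|\le C\rho^{-1},\qquad|\partial_s\kappa_i|\le C\rho^{-2}.
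\end{equation}
For invariant integrands the area element is a constant multiple of $\rho^NG(\omega)\,d\tau$. Thus $\Se\cap B_R$ has area at most $CR^N$, and for invariant $h$
\begin{equation}\label{Jacobi}
\rho^2\big(\Delta_{\Se}h+|A|^2h\big)=\ddot h+\gamma\dot h+\beta h,\qquad\gamma:=\frac{d}{d\tau}\log(\rho^{N-2}G),\quad\beta:=\rho^2|A|^2.
\end{equation}
The functions $\gamma(\tau)$ and $\beta(\tau)$ do not depend on $\eps$. Near $\tau=0$, $\beta$ is bounded and $\gamma=(m-1)/\tau+O(1)$. By \eqref{curv} and \eqref{conv},
\begin{equation}\label{limits}
\gamma\to N-2>0,\qquad\beta\to N-1\qquad\text{exponentially as }\tau\to\infty.
\end{equation}

Finally, $\Sigma$ separates $\R^{N+1}$ into two components. On compact annuli, $R^{-1}\Sigma$ converges smoothly to the cone, as a single graph, when $R\to\infty$. So there is $\delta_0>0$, independent of $\eps$, such that $(p,z)\mapsto p+z\nu(p)$ is a diffeomorphism from $\{p\in\Se,\ |z|<\delta_0\rho(p)\}$ onto its image.

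\section{Jacobi-Toda system}\label{sec-JT}

We prove Theorem \ref{th-JT}. An invariant $C^1$ function has $\dot h(0)=0$. With $M:=\rho^{N-2}G$, the system in \eqref{JT} is therefore equivalent to
$$\dot h_j(\tau)=\frac1{M(\tau)}\int_0^\tau M\,\big(-\beta h_j+a_\star\rho^2(e_{j-1}-e_j)+\rho^2f_j\big).$$
For each $\tau_0$, the kernel $M(\tau')/M(\tau)$ is bounded on $0<\tau'\le\tau\le\tau_0$. So Picard iteration gives a unique maximal solution with the prescribed value $h(0)$, and it is global if $h$ stays bounded on bounded intervals.

Put
$$g_j:=h_j-\sqrt2\,j\log\rho,\qquad W(g):=\frac{a_\star}{\sqrt2}\sum_{j=1}^{k-1}e^{-\sqrt2(g_{j+1}-g_j)}=\frac{a_\star}{\sqrt2}\sum_{j=1}^{k-1}\rho^2e_j.$$
Then $g(0)=\dot g(0)=0$ and $\dot h=\dot g+O(1)$. Minimality gives $\Delta_{\Se}\rho^2=2N$, so $\rho^2\Delta_{\Se}\log\rho=N-2|\nabla\rho|^2$ is bounded. Since $\rho^2f$ is bounded too, the system takes the form
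$$\ddot g+\gamma\dot g+\beta h+\nabla W(g)=O(1).$$
The energy
$$E:=1+\frac12|\dot g|^2+\frac{N-1}2|h|^2+W(g)$$
then satisfies, almost everywhere,
$$\dot E=-\gamma|\dot g|^2+(N-1-\beta)\,h\cdot\dot g+O(|\dot g|+|h|)\le\mu E+C\sqrt E,$$
where $\mu:=C(\max\{-\gamma,0\}+|N-1-\beta|)$. By \eqref{limits}, $\mu$ is integrable on $(0,\infty)$. Gronwall's inequality for $\sqrt E$ gives
$$\sqrt{E(\tau)}\le C\big(\sqrt{E(0)}+\tau\big)\le C(|\log\eps|+\tau)\le C\log\rho.$$
Hence the solution is global, and the first and third bounds in \eqref{hbounds} hold. The second follows from the equation. \qed

\section{The proof of Theorem \ref{main}: construction and energy estimate}\label{sec-constr}

From now on $\eps$ is small in terms of $m,n,k$. Let $\cH$ be the set of invariant $h\in C^1(\Se;\R^k)$ satisfying \eqref{hbounds}, with the Laplacian taken in the weak sense. The last condition in \eqref{hbounds} is a lower bound on the gaps, and it gives
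\begin{equation}\label{gap}
h_{j+1}-h_j\ge\sqrt2(\log\rho-\log\log\rho)-C.
\end{equation}
The set $\cH$ is nonempty and convex. By interior $W^{2,p}$ estimates it is compact in $C^1_{loc}$.

We write $\tO(\rho^{-\alpha})$ for any quantity bounded by $C\rho^{-\alpha}(\log\rho)^C$, uniformly in $\eps$ and $h\in\cH$. Since $\rho\ge\eps^{-1}$, such a quantity is at most $\rho^{-\alpha'}$ for any fixed $\alpha'<\alpha$, once $\eps$ is small.

\subsection{Fermi coordinates}
We use the coordinates $(p,z)$ in the tube
$$\cN:=\{p+z\nu(p):\ p\in\Se,\ |z|<2\log^2\rho(p)\},$$
where $\rho$ always means $\rho(p)$. Integration in $z$ across $\cN$ costs only a power of $\log\rho$, so it preserves the class $\tO(\rho^{-\alpha})$.

Let $\ell:=1-z\kappa_1$ and $D:=\prod_i(1-z\kappa_i)$. Both are $1+\tO(\rho^{-1})$, and the volume element is $D\,dp\,dz$. An invariant function $w=w(s,z)$ has $|\nabla w|^2=\ell^{-2}w_s^2+w_z^2$ and
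$$\Delta w=D^{-1}\operatorname{div}_{\Se}(D\ell^{-2}\nabla_{\Se}w)+D^{-1}(Dw_z)_z,$$
where the operators on $\Se$ act at fixed $z$. From \eqref{kappa} and $\sum_i\kappa_i=0$ we get
\begin{equation}\label{Lap}
\Delta w=\ell^{-2}\Delta_{\Se}w+w_{zz}-\big(z|A|^2+\tO(\rho^{-3})\big)w_z+\tO(\rho^{-2})w_s.
\end{equation}

\subsection{Approximate solution to the Allen-Cahn equation}
Set $F(u):=u-u^3$, $S(u):=\Delta u+F(u)$ and $q:=1-v^2$. We have
\begin{equation}\label{v}
v'=q/\sqrt2,\qquad v''=-vq,\qquad e^{-\sqrt2|t|}\le q(t)\le4e^{-\sqrt2|t|},\qquad1\mp v(t)\le2e^{\mp\sqrt2t}.
\end{equation}
Given $h\in\cH$, we write $v_j,v_j',v_j'',q_j$ for $v,v',v'',q$ evaluated at $z-h_j(p)$, and we put $\sigma_j:=(-1)^{k-j}$.

Fix $\chi_0\in C_c^\infty(-2,2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]$. Let $\chi:=\chi_0(z/\log^2\rho)$, extended by zero outside $\cN$. Let $\mathbb H$ equal $1$ on the side of $\Se$ into which $\nu$ points and $(-1)^k$ on the other side. We define
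$$U:=\chi\prod_{j=1}^kv_j+(1-\chi)\mathbb H,\qquad Z_j:=\chi v_j',\qquad\Pi_jw(p):=\int w(p+z\nu(p))\,Z_j(p,z)\,dz.$$
At points of $\cN$ where $\chi\ne1$, the product has the sign of $\mathbb H$ and $|z-h_j|\ge\frac12\log^2\rho$. Hence
\begin{equation}\label{Ubound}
\prod_j|v_j|\le|U|\le1,\qquad1-U^2\le\sum_jq_j\qquad\text{in }\cN.
\end{equation}
For the same reason, all terms produced by $\chi$ below, including tails of integrals in $z$, are $O(\rho^{-5})$. We do not display them.

The interaction of the layers is controlled by one estimate. By \eqref{v} and \eqref{hbounds}, for $i\ne j$,
\begin{equation}\label{inter}
\tfrac12q_iq_j\le q_j\,|v_i-\operatorname{sgn}(j-i)|\le8e^{-\sqrt2|h_j-h_i|}=\tO(\rho^{-2|i-j|}).
\end{equation}
In particular $q_j\big(\prod_{i\ne j}v_i-\sigma_j\big)=\tO(\rho^{-2})$, and therefore
\begin{equation}\label{Uder}
\begin{aligned}
v_j'\,(U-\sigma_jv_j)&=\tO(\rho^{-2}),\\
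U_z&=\textstyle\sum_j\sigma_jv_j'+\tO(\rho^{-2}),\qquad U_s=\tO(\rho^{-1})\sum_jv_j'+O(\rho^{-5}),\\
\Delta_{\Se}U&=\textstyle\sum_j\sigma_j\big(v_j''|\nabla h_j|^2-v_j'\Delta_{\Se}h_j\big)+\tO(\rho^{-4}).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-error}
The error $S(U)$ vanishes outside $\cN$ and is $\tO(\rho^{-2})$ in $\cN$. Moreover,
$$\Pi_jS(U)=-\sigma_jc_\star\cJ_j(h)+\tO(\rho^{-3}).$$
\end{lemma}

\begin{proof}
Up to terms produced by $\chi$, \eqref{v} gives
$$U_{zz}=-U\sum_iq_i+\sum_{i<l}q_iq_l\prod_{l'\ne i,l}v_{l'},\qquad F(U)=U\Big(1-\prod_i(1-q_i)\Big).$$
In the sum of these two expressions, the terms linear in the $q_i$ cancel. By \eqref{inter}, every term containing $q_iq_l$ with $|i-l|\ge2$ is $\tO(\rho^{-4})$, and this includes all triple products. In the terms with $l=i+1$ we may replace $\prod_{l'\ne i,i+1}v_{l'}$ by $\sigma_{i+1}$, with an error of the same size. Adding the remaining terms of \eqref{Lap}, and using \eqref{Uder}, we find
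\begin{equation}\label{SU}
S(U)=\sum_{i=1}^{k-1}\sigma_{i+1}q_iq_{i+1}(1-v_iv_{i+1})+\sum_{i=1}^k\sigma_i\Big(v_i''|\nabla h_i|^2-v_i'\big(\Delta_{\Se}h_i+z|A|^2\big)\Big)+\tO(\rho^{-3}).
\end{equation}
This is $\tO(\rho^{-2})$.

Now multiply \eqref{SU} by $v_j'$ and integrate in $t:=z-h_j$. By \eqref{inter}, summands not involving the $j$-th layer contribute $\tO(\rho^{-4})$. Since $\int v''v'=\int t(v')^2=0$, the $j$-th summand of the second sum contributes $-\sigma_jc_\star(\Delta_{\Se}h_j+|A|^2h_j)$.

For the summand $i=j$ of the first sum, let $X:=e^{\sqrt2(z-h_{j+1})}=e_je^{\sqrt2t}$. Then $v_{j+1}=\frac{X-1}{X+1}$ and $q_{j+1}=\frac{4X}{(1+X)^2}$, so
$$q_{j+1}(1-v_jv_{j+1})=4X(1+v_j)+O(X^{3/2})\qquad\text{for all }X>0.$$
Since $qe^{\sqrt2t}=(1+v)^2$ and $v'q=O(e^{-2\sqrt2|t|})$, we obtain
$$\int v_j'q_jq_{j+1}(1-v_jv_{j+1})\,dz=4e_j\int(1+v)^3v'\,dt+O(e_j^{3/2})=16e_j+\tO(\rho^{-3}).$$
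By symmetry, the integral for $i=j-1$ is $16e_{j-1}+\tO(\rho^{-3})$. So the first sum contributes $16\sigma_j(e_{j-1}-e_j)+\tO(\rho^{-3})$, and $16=c_\star a_\star$.
\end{proof}

We look for a solution of the form $U+\phi$. For $\xi\in\R^{N+1}$ put
$$r(\xi):=\max\{|\xi|,\eps^{-1}\},\qquad\|w\|:=\|r^{3/2}w\|_{L^\infty(\R^{N+1})}.$$
In $\cN$ we have $r/\rho=1+\tO(\rho^{-1})$. Let $\cB$ be the set of invariant $\phi\in C^1(\R^{N+1})$ with
$$\|\phi\|+\|\nabla\phi\|+\|\Delta\phi\|\le1.$$
Like $\cH$, it is convex, contained in $W^{2,p}_{loc}$ for all $p<\infty$, and compact in $C^1_{loc}$. For $(h,\phi)\in\cH\times\cB$ we \emph{define} $f_j=f_j(h,\phi)$ by the identity
\begin{equation}\label{def-f}
\Pi_j\big(\ell^2S(U+\phi)\big)=\Delta_{\Se}\Pi_j\phi-\sigma_jc_\star\big(\cJ_j(h)-f_j\big).
\end{equation}

\begin{lemma}\label{lem-f}
We have $f_j=\tO(\rho^{-5/2})$. In particular $|f_j|\le\rho^{-2}$.
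\end{lemma}

\begin{proof}
By \eqref{Lap},
$$\ell^2S(U+\phi)=\ell^2S(U)+\Delta_{\Se}\phi+\ell^2\big(\phi_{zz}+F'(U)\phi\big)+\tO(\rho^{-3}).$$
By Lemma \ref{lem-error}, the projection of the first term is $-\sigma_jc_\star\cJ_j(h)+\tO(\rho^{-3})$. Since $\nabla_{\Se}Z_j=\tO(\rho^{-1})$ and $\Delta_{\Se}Z_j=\tO(\rho^{-2})$, the projection of the second is
$$\Delta_{\Se}\Pi_j\phi-\int\big(2\nabla_{\Se}\phi\cdot\nabla_{\Se}Z_j+\phi\,\Delta_{\Se}Z_j\big)dz=\Delta_{\Se}\Pi_j\phi+\tO(\rho^{-5/2}).$$
After two integrations by parts, the projection of the third is $\int\phi\,(\partial_z^2+F'(U))(\ell^2Z_j)\,dz$. Now $v'''+F'(v)v'=0$, $\ell_z=O(\rho^{-1})$, and $(F'(U)-F'(v_j))v_j'=\tO(\rho^{-2})$ by \eqref{Uder}. So this integral is $\tO(\rho^{-5/2})$.
\end{proof}

\subsection{The linear problem}
Instead of imposing orthogonality conditions on $\phi$, we penalise the approximate kernel of $\Delta+F'(U)$.

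\begin{proposition}\label{prop-lin}
Let $h\in\cH$ and let $g$ be invariant with $\|g\|<\infty$. The equation
\begin{equation}\label{lin}
-\Delta\phi-F'(U)\phi+\sum_{j=1}^kZ_j\,\Pi_j\phi=g\quad\text{in }\R^{N+1}
\end{equation}
has exactly one continuous invariant weak solution with $\|\phi\|<\infty$, and $\|\phi\|+\|\nabla\phi\|+\|\Delta\phi\|\le C\|g\|$.
\end{proposition}

\begin{proof}
The operator $\cG:=(2-\Delta)^{-1}$ is the convolution with a kernel which, together with its gradient, is integrable against $e^{|\xi|}$. Since $|\nabla\log r|\le\eps$, we have $\|\cG g\|+\|\nabla\cG g\|\le C\|g\|$. Put
$$K\phi:=3(1-U^2)\phi-\sum_jZ_j\,\Pi_j\phi.$$
Then $\|K\phi\|\le C\|\phi\|$, and \eqref{lin} is equivalent to $\phi=\cG(K\phi+g)$. By the method of continuity in the Banach space of continuous invariant functions with finite norm, it suffices to show that
\begin{equation}\label{apriori}
\|\phi\|\le C\|\phi-\lambda\cG K\phi\|\qquad\text{for all }\lambda\in[0,1].
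\end{equation}
The bounds on $\nabla\phi$ and $\Delta\phi$ then follow from the equation.

If \eqref{apriori} fails, there are $\eps_i\to0$, corresponding $h^i\in\cH$, $\lambda_i\to\lambda$ and $\phi_i$, with $\|\phi_i\|=1$ and $\|\phi_i-\lambda_i\cG K\phi_i\|\to0$. Choose $\xi_i$ with $r(\xi_i)^{3/2}|\phi_i(\xi_i)|\ge\frac12$. The functions $r(\xi_i)^{3/2}\phi_i(\xi_i+\cdot)$ are bounded by $e^{2\eps_i|\xi|}$. They differ, by a term tending to zero locally uniformly, from functions with locally bounded gradients. So a subsequence converges locally uniformly to a bounded function $w\not\equiv0$.

If the distance from $\xi_i$ to the graphs $\{z=h^i_j\}$ tends to infinity, then $1-U^2$ and the $Z_j$ tend to zero near $\xi_i$. Hence $(2-\Delta)w=0$, which is impossible.

Otherwise, along a subsequence, $\xi_i$ stays at bounded distance from the $j$-th graph for some $j$. The quantities $|A|\log^2\rho$ and $|\nabla h^i|$ tend to zero uniformly, and the gaps \eqref{gap} tend to infinity. So after a rigid motion, $z-h^i_j$ converges to the last Euclidean coordinate $t$ of $(\xi',t)\in\R^N\times\R$, and the normal segments of $\cN$ converge to vertical lines. The normalised $\phi_i$ are uniformly bounded on the segments meeting any fixed ball. By dominated convergence,
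$$(2-\Delta)w=\lambda\Big(3q(t)w-v'(t)\int_\R w(\xi',t')v'(t')\,dt'\Big).$$
The right-hand side is $O(e^{-|t|})$. Applying $\cG$ and differentiating, we see that $w$, $\nabla w$ and $\nabla^2w$ are $O(e^{-|t|})$. Hence $I(\xi'):=\int w^2dt$ is bounded and
$$\frac12\Delta I\ge(1-\lambda)\int\big(w_t^2+2w^2\big)dt+\lambda\Big[\int\big(w_t^2+(2-3q)w^2\big)dt+\Big(\int wv'\,dt\Big)^2\Big].$$
The operator $-\partial_t^2+2-3q$ has essential spectrum $[2,\infty)$ and annihilates $v'>0$. So $0$ is its lowest eigenvalue, and it is simple and isolated. It follows that $\Delta I\ge c^2I$ for some $c>0$. Comparison with small multiples of $\sum_l\cosh(c\,\xi'_l)$ gives $I\equiv0$, a contradiction.
\end{proof}

\subsection{A fixed point argument}
Given $(h,\phi)\in\cH\times\cB$, let $\tilde h$ be the solution of \eqref{JT} with right-hand side $f(h,\phi)$. Let $\tilde\phi$ be the solution of \eqref{lin}, with $U$, $Z_j$ and $\Pi_j$ built from $h$, and with
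$$g:=S(U)-3U\phi^2-\phi^3.$$
Lemma \ref{lem-f} and Theorem \ref{th-JT} give $\tilde h\in\cH$. Lemma \ref{lem-error} gives $\|g\|\le\eps^{1/4}$, so $\tilde\phi\in\cB$ by Proposition \ref{prop-lin}.

The map $(h,\phi)\mapsto(\tilde h,\tilde\phi)$ is continuous for the $C^1_{loc}$ topology. Indeed, along a convergent sequence, $U$, $\phi$, $Z_j$ and $\Pi_j\phi$ converge locally uniformly. The functions $\Delta U$ and $\Delta\phi$ are locally bounded, so they converge weakly-$*$ on compact sets. Thus $g$ and, by \eqref{def-f}, $f$ converge in the sense of distributions. Every limit point of the images therefore solves the two limiting problems, whose solutions are unique. As $\cH\times\cB$ is compact, the images converge to the image of the limit.

By the Schauder-Tychonoff theorem, this continuous self-map of a compact convex set has a fixed point $(h,\phi)$. Put $u:=U+\phi$ and $P_j:=\Pi_j\phi$. The two equations say that
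$$\cJ_j(h)=f_j,\qquad S(u)=\sum_iZ_iP_i.$$
Inserting both in \eqref{def-f}, we obtain
$$\Delta_{\Se}P_j=\sum_iP_i\int\ell^2Z_iZ_j\,dz=\sum_i\big(c_\star\delta_{ij}+\tO(\rho^{-1})\big)P_i.$$
So $P\in C^2$ and $\Delta_{\Se}|P|^2\ge c_\star|P|^2$. Since $P\to0$ at infinity, the maximum principle gives $P\equiv0$. Hence $u_\eps:=u$ solves \eqref{AC}.

This solution is bounded and invariant, and it is smooth by elliptic regularity. This proves i. Moreover $|u|\le1$: otherwise, since $|u|\le1+r^{-3/2}$, the function $|u|$ would attain a maximum larger than $1$, contradicting \eqref{AC}.

\subsection{The nodal set and the energy estimate}
Outside the disjoint slabs $\{|z-h_j|\le1\}$ we have $|U|\ge v(1)^k$ by \eqref{Ubound}, so $u\ne0$ there. In the $j$-th slab, \eqref{inter} and \eqref{Uder} give
$$\sigma_ju=v_j+O(\rho^{-3/2}),\qquad\sigma_ju_z=v_j'+O(\rho^{-3/2})>0.$$
So $u$ vanishes exactly once on each normal segment of the slab, at a height $\hat h_j=h_j+O(\rho^{-3/2})$, and $\hat h_j$ is smooth by the implicit function theorem. Each of these $k$ disjoint closed graphs is connected, because $\Se$ is. With \eqref{hbounds} and \eqref{gap}, this proves ii.

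By \eqref{Modica}, the energy density is at most
$$\tfrac12(1-u^2)^2\le C(1-U^2)^2+Cr^{-3}\le C(1-U^2)^2+C|\xi|^{-1}.$$
The last term has integral $CR^N$ over $B_R$. The function $(1-U^2)^2$ vanishes outside $\cN$, and by \eqref{Ubound} its integral over each normal segment is at most $C$. The segments meeting $B_R$ are based on $\Se\cap B_{2R}$, which has area at most $CR^N$. This proves iii.

\section{The Morse index}\label{sec-Morse}

We now fix $\eps$ and allow the constants to depend on it. Let $u=U+\phi$ and $h$ be as above, and set
$$w_1:=\frac{1-u^2}{\sqrt2},\qquad w_2:=|\nabla u|.$$
Let $\eta_R\ge0$ be a smooth radial cutoff, equal to $1$ for $R/2\le|\xi|\le3R$ and supported in $R/4\le|\xi|\le4R$, with $\eta_R+R|\nabla\eta_R|\le C$. The interaction of the layers at scale $R$ is measured by
$$\Lambda(R):=\int_{\{R\le\rho\le2R\}}\rho^2(e_1+\dots+e_{k-1})\,d\tau.$$

\begin{lemma}\label{lem-test}
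For all large $R$ we have $\cQ\big(\eta_R(w_1+w_2)\big)\le R^{N-2}\big(C-c\Lambda(R)\big)$.
\end{lemma}

\begin{proof}
Write $\eta=\eta_R$ and $L:=\Delta+F'(u)$. For smooth $w$,
$$\cQ(\eta w)=\int w^2|\nabla\eta|^2-\int\eta^2wLw.$$
A direct computation and \eqref{Modica} give $Lw_1=\sqrt2(w_1^2-w_2^2)\ge0$. Also $L\partial_iu=0$, and $\cQ(\eta w_2)\le\sum_i\cQ(\eta\,\partial_iu)$ because $\big|\nabla|\eta\nabla u|\big|\le|\nabla(\eta\nabla u)|$. Hence, by \eqref{energy},
$$\cQ(\eta w_i)\le\int w_i^2|\nabla\eta|^2\le CR^{N-2},\qquad i=1,2.$$
We apply the parallelogram identity and discard the gradient term in $\cQ(\eta(w_1-w_2))$. This gives
\begin{equation}\label{parall}
\cQ\big(\eta(w_1+w_2)\big)\le CR^{N-2}-\int(3u^2-1)\,\eta^2(w_1-w_2)^2.
\end{equation}
To estimate the last integral, note that
$$w_1-w_2=\frac{1-U^2}{\sqrt2}-|\nabla U|+O(r^{-3/2}).$$

The integrand can be negative only in $\{u^2\le1/3\}$. By \eqref{Ubound}, at each point of this set $v_j'\ge c$ for some $j$. Then \eqref{inter} and \eqref{Uder} give
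$$\frac{1-U^2}{\sqrt2}=v_j'+\tO(\rho^{-2}),\qquad|U_z|=v_j'+\tO(\rho^{-2}),\qquad U_s^2=\tO(\rho^{-2}).$$
Since $v_j'\ge c$, it follows that $|\nabla U|=v_j'+\tO(\rho^{-2})$, so $w_1-w_2=O(\rho^{-3/2})$. By \eqref{energy}, the part of this set in $B_{4R}$ has volume $O(R^N)$. So its contribution to the integral is $O(R^{N-3})$.

Next consider, for $1\le j<k$, the slab $\{|z-\frac12(h_j+h_{j+1})|\le1\}$ halfway between two layers. There $q_j$ and $q_{j+1}$ are comparable to $\sqrt{e_j}=\tO(\rho^{-1})$, and the other $q_i$ are $\tO(\rho^{-2})$. Hence $3u^2-1\ge1$ and, by \eqref{Uder},
$$1-U^2=q_j+q_{j+1}+\tO(\rho^{-2}),\qquad\sqrt2\,|\nabla U|=|q_j-q_{j+1}|+\tO(\rho^{-2}).$$
Therefore $w_1-w_2=\sqrt2\min\{q_j,q_{j+1}\}+O(\rho^{-3/2})$, and so $(w_1-w_2)^2\ge ce_j-C\rho^{-3}$.

These slabs are disjoint. Over $\{R\le\rho\le2R\}$ we have $\eta=1$ on them, and the area element of $\Se$ is comparable to $R^{N-2}\rho^2d\tau$. So the integral in \eqref{parall} is at least $cR^{N-2}\Lambda(R)-CR^{N-3}$.
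\end{proof}

\begin{lemma}\label{lem-Lambda}
$\limsup_{R\to\infty}\Lambda(R)=\infty$.
\end{lemma}

\begin{proof}
Let $d:=h_k-h_1$. By \eqref{hbounds} and \eqref{gap}, for $\tau\ge1$ we have $c\tau\le d\le C\tau$ and $|\dot d|\le C\tau$. Subtracting $\cJ_1(h)=f_1$ from $\cJ_k(h)=f_k$ and using \eqref{Jacobi}, we get
$$a_\star\rho^2(e_1+e_{k-1})=\ddot d+\gamma\dot d+\beta d+O(1).$$
Integrate over $1\le\tau\le T$. By \eqref{limits},
$$\int_1^T(\ddot d+\gamma\dot d)\,d\tau=\big[\dot d+(N-2)d\big]_1^T+O(1)=O(T),\qquad\int_1^T\beta d\,d\tau\ge cT^2$$
for large $T$. Hence $\int_1^T\rho^2(e_1+e_{k-1})\,d\tau\ge cT^2$ for large $T$. But $\{1\le\tau\le T\}$ is covered by $O(T)$ sets of the form $\{R\le\rho\le2R\}$, so this integral would be $O(T)$ if $\Lambda$ were bounded.
\end{proof}

By Lemmas \ref{lem-test} and \ref{lem-Lambda}, there are radii $R_i$ with $R_{i+1}>20R_i$ and $\cQ(\eta_{R_i}(w_1+w_2))<0$. These test functions are invariant and Lipschitz, with disjoint compact supports. Convolving each with a sufficiently concentrated radial mollifier makes it smooth, and preserves invariance, the disjointness of the supports and the sign of $\cQ$. Then $\cQ$ is negative definite on their span, which has infinite dimension. This proves iv.\ and completes the proof of Theorem \ref{main}. \qed

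\end{document}
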